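\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, amsfonts}

\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\hS}{\hat{S}}
\newcommand{\one}{\mathbf{1}}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[Non-transitive conservative endomorphisms]{Non-transitive conservative endomorphisms in every homotopy class}
\author{Claude}
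\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersson proved that a non-invertible area preserving endomorphism of $\T^2$ with expanding or hyperbolic linear part is transitive. We show that this fails in every higher dimension and in every homotopy class. In dimension at least four, every smooth self-covering of a closed manifold, expanding or not, is isotopic to a $C^\infty$ volume preserving one which has a smooth first integral on an open set of almost full volume. In particular it is neither transitive nor ergodic. On $\T^3$ we obtain Lipschitz counterexamples. We also determine, in all dimensions, which homotopy classes of toral endomorphisms admit a continuous first integral.
\end{abstract}

\maketitle

\section{Introduction}

One may hope that a volume preserving map which is sufficiently expanding on the fundamental group cannot be split into invariant pieces. On the two-torus this is so. Andersson \cite{An16} proved that a non-invertible area preserving local homeomorphism of $\T^2$ is transitive unless its linear part has an eigenvalue $\pm1$, and he named ergodicity as the further goal. His theorem was extended to maps with critical points by Ranter \cite{Ra}, and it is an ingredient in the stable ergodicity results of Andersson, Carrasco and Saghin \cite{ACS}.

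The problem on $\T^n$ was taken up by Andersson and Correa \cite{AC}. They expected transitivity to hold quite generally, and proved it for a class of codimension one skew-products over a transitive base. More recently Andersson \cite{An26} obtained ergodicity in any dimension under a condition of average expansion on the derivative. What remained undecided is whether the homotopy class alone is ever enough when $n\geq3$. Quas \cite{Qu} found non-ergodic conservative expanding maps of class $C^1$, but these are transitive. We know of no earlier conservative endomorphism which is homotopic to an expanding map and is not transitive, nor of a $C^2$ one which is not ergodic.

We show that the homotopy class is never enough. For example, there is a $C^\infty$ local diffeomorphism of $\T^4$, homotopic to $x\mapsto 2x$ and with Jacobian identically equal to $16$, which has infinitely many disjoint totally invariant open sets and a continuum of ergodic components. The same can be done for every smooth self-covering of every closed manifold of dimension at least four.

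Such examples have to be complicated. We prove that part of Andersson's mechanism survives in all dimensions: if the linear part is expanding, then there is no non-constant continuous first integral, and no non-trivial totally invariant open set has finite topological type. Our invariant set is a stack of infinitely many thin sheets, accumulating on a lamination with expanding holonomy. The holonomy does two jobs. It absorbs the extra handles that appear when the stack is lifted by a covering, so that the stack is isotopic to its own pre-image. It also allows volume to be carried out of the thin sheets by a smooth vector field, so that the covering can be made conservative without disturbing the stack.

Several ideas are borrowed. The absorption of handles is an infinite repetition argument in the style of Eilenberg and Mazur. The volume is corrected by Moser's method \cite{Mo}, of which a foliated version is given in \cite{HMS}, and the reduction of the divergence equation to a transversal follows Haefliger \cite{Hae}. The positive result is related to the finiteness theorems for self-covering complexes of Qin, Su and Wang \cite{QSW,QS}, and it uses the union of the deck groups of all iterates, as in van Limbeek \cite{vL}.

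One case is not settled here. On $\T^3$, for linear parts such as $x\mapsto2x$, our examples are Lipschitz and smooth off a Cantor set, and we do not know whether $C^1$ examples exist.

\section{The results}

Let $M$ be a closed connected smooth manifold of dimension $n$, and let $\lambda$ be a smooth positive density on $M$ of total mass one. On $\T^n=\R^n/\Z^n$ we take Haar measure. As in \cite{An16}, an \emph{endomorphism} is a local homeomorphism $f:M\to M$, and its \emph{degree} is its number of sheets. We call $f$ \emph{smooth} if it is a $C^\infty$ local diffeomorphism, \emph{conservative} if $f_*\lambda=\lambda$, and \emph{transitive} if some forward orbit is dense. A set $U$ is \emph{strictly invariant} if $f^{-1}(U)=U$. A map with two disjoint non-empty strictly invariant open sets is not transitive, and is not ergodic with respect to $\lambda$.

\begin{theorem}\label{main}
Let $n\geq4$, let $g:M\to M$ be a smooth endomorphism of degree $d$, and let $\epsilon>0$. There is a $C^\infty$ diffeomorphism $h$, isotopic to the identity, such that $f=g\circ h$ has the following properties.
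\begin{enumerate}
\item $f^*\lambda=d\cdot\lambda$. In particular $f$ is conservative.
\item There are a non-empty strictly invariant open set $V$ with $\lambda(V)>1-\epsilon$ and a $C^\infty$ submersion $\tau:V\to\R$ such that $\tau\circ f=\tau$ on $V$.
\end{enumerate}
\end{theorem}

Pre-images under $\tau$ of disjoint open intervals are disjoint strictly invariant open sets, so $f$ is not transitive. The level sets of $\tau$ have measure zero, so no ergodic component of positive measure meets $V$.

Every endomorphism of $\T^n$ is homotopic to the map induced by a unique non-singular integer matrix $A$, and has degree $|\det A|$. We denote this map by $A$ as well.

\begin{theorem}\label{three}
Every linear endomorphism of $\T^3$ of degree at least two is homotopic to a conservative endomorphism which is not transitive. It can be chosen locally bi-Lipschitz, and smooth outside a Cantor set.
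\end{theorem}

Together with \cite{An16}, these theorems complete the classification of homotopy classes in the category of local homeomorphisms.

\begin{corollary}\label{classification}
Let $A$ be a non-singular $n\times n$ integer matrix. All conservative endomorphisms of $\T^n$ homotopic to $A$ are transitive if and only if $n\leq2$, $|\det A|\geq2$, and $A$ has no eigenvalue $\pm1$. For $n\neq3$ the same holds with smooth endomorphisms in place of endomorphisms.
\end{corollary}

Our last theorem says what the homotopy class does control.

\begin{theorem}\label{tame}
For a non-singular $n\times n$ integer matrix $A$ the following are equivalent.
\begin{enumerate}
\item The characteristic polynomial of $A$ has no non-constant monic integer factor with constant term $\pm1$.
\item If $f$ is an endomorphism homotopic to $A$, every continuous $u:\T^n\to\R$ with $u\circ f=u$ is constant.
\item If $f$ is an endomorphism homotopic to $A$, no strictly invariant open set other than $\emptyset$ and $\T^n$ has the homotopy type of a finite CW complex.
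\end{enumerate}
If (1) fails, then (2) and (3) fail for a smooth conservative $f$ which is not transitive.
\end{theorem}

Condition (1) is Krzy\.zewski's criterion \cite{Kr} for $A$ to be exact. It holds for all expanding matrices, and for $n\leq2$ it is the condition in Corollary \ref{classification}. Under this condition the set $V$ of Theorem \ref{main} has infinite topological type, and $\tau$ has no continuous invariant extension to $\T^n$.

We end with some conventions. Isotopies are smooth and ambient. Two functions $\tau,\tau':M\to\R$, not necessarily continuous, are \emph{isotopic} if $\tau'=\tau\circ h$ for a diffeomorphism $h$ isotopic to the identity. We use freely the isotopy extension theorem, the disc theorem, the uniqueness of collars and tubular neighborhoods, and handle slides; see \cite{Hi,Ko}. In Sections \ref{layered}--\ref{proof main} we assume $n\geq4$ and write $m=n-1$.

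\section{Layered functions}\label{layered}

In this section we construct a discontinuous function $\tau$ on $M$ such that $\tau\circ g$ is isotopic to $\tau$. Volume plays no role yet.

\begin{definition}
A ribbon of genus $p$ is a compact co-oriented hypersurface $S\subset M$ obtained from an $m$-disc by attaching $p$ one-handles. It is filling if $\pi_1(S)\to\pi_1(M)$ is onto.
\end{definition}

Filling ribbons of some genus $p\geq1$ exist: thicken a wedge of circles generating $\pi_1(M)$ in the directions perpendicular to a normal vector field. Since $m\geq3$, the boundary of a ribbon is connected and has dimension at least two. If $S$ is filling of genus $p$, then $g^{-1}(S)$ is connected and is again a filling ribbon. Comparing Euler characteristics, its genus is
\begin{equation}\label{genus}
p'=p+(d-1)(p-1).
\end{equation}

Let $Z_0=\{x\in\R^m:x_1\leq0\}$ and $Q=[-2,2]^m$. Attach to $Z_0$ a thin round one-handle along the semicircle
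\[
c=\{x_1\geq0,\ x_1^2+x_2^2=1,\ x_3=\dots=x_m=0\},
\]
and round off the corners, to obtain a closed smooth domain $Z_1\supset Z_0$. We arrange that $E=Z_1\setminus Z_0$ lies within distance $1/10$ of $c$ and is symmetric under $x_m\mapsto-x_m$. The set $E\cap\{x_1<1/2\}$ has two components. We call them the \emph{left stub}, on which $x_2<-1/2$, and the \emph{right stub}, on which $x_2>1/2$.

Given a ribbon $S$, let $\hS$ be $S$ together with an open external collar. We identify a tubular neighborhood of $\hS$ in $M$ with $\hS\times\R$, respecting the co-orientation. A \emph{boundary chart} is an embedding $\kappa:Q\to\hS$ with $\kappa^{-1}(S)=Z_0\cap Q$. We say that $S\cup\kappa(E)$ is obtained from $S$ by adding a \emph{trivial handle}.

\begin{lemma}\label{ribbons}
Let $S$ and $S'$ be filling ribbons of genera $p$ and $p'$. Then $S$ with $p'$ trivial handles is isotopic, as a co-oriented hypersurface, to $S'$ with $p$ trivial handles.
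\end{lemma}

\begin{proof}
A ribbon can be shrunk onto a thin neighborhood of a spine, which is a wedge of circles. It is therefore determined up to isotopy by the spine and the co-orienting normal field along it. The circles give a list of elements of $\pi_1(M)$.

Two ribbons with the same list are isotopic. Indeed, we can first make them and their spines agree in a small ball around the vertex. Outside this ball the spines consist of arcs which are homotopic with fixed endpoints, and hence isotopic, because $n\geq4$. Once the spines agree, the normal fields along each arc are two paths in the sphere $S^{n-2}$ with the same endpoints. These are homotopic, again because $n\geq4$.

Let $(\gamma_1,\dots,\gamma_p)$ and $(\gamma'_1,\dots,\gamma'_{p'})$ be lists for $S$ and $S'$. Adding a trivial handle appends the identity to the list. Sliding one handle over another multiplies one entry by another or by its inverse, without changing the ribbon. Each of the two lists generates $\pi_1(M)$. Hence both enlarged ribbons admit the list $(\gamma_1,\dots,\gamma_p,\gamma'_1,\dots,\gamma'_{p'})$.
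\end{proof}

Next we describe what happens in the normal direction. Let
\[
\varphi_0(z)=\frac z3,\qquad\varphi_1(z)=\frac{z+2}3,\qquad J=\Big(\frac49,\frac59\Big).
\]
Write $\varphi_w$ for a finite composition of $\varphi_0$ and $\varphi_1$, possibly the identity. The intervals $\varphi_w(J)$ are disjoint, one in each gap of the middle third Cantor set. Define $t:\R\to\R$ by $t(\varphi_w(z))=z$ for $z\in J$, and $t=0$ elsewhere. Then
\begin{equation}\label{profile}
t=t_0+t_1+t_*,\qquad\text{where }t_i=t\circ\varphi_i^{-1}\text{ and }t_*=t\cdot\one_J.
\end{equation}
Put $I=(-\frac19,\frac{10}9)$, $I_i=\varphi_i(I)$ for $i=0,1$, and $I_*=(\frac{11}{27},\frac{16}{27})$. The intervals $I_0,I_*,I_1$ are disjoint and contain the supports of $t_0,t_*,t_1$ respectively. In particular
\begin{equation}\label{holonomy}
t\circ\varphi_i=t\quad\text{on }I.
\end{equation}

Fix a smooth $\sigma:\R\to[0,1]$, equal to $0$ on $(-\infty,-1/4]$ and to $1$ on $[1/4,\infty)$. For $x\in\R^m$ and $i=0,1$ consider the increasing affine map
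\[
\varphi_i^x=(1-\sigma(x_2))\id+\sigma(x_2)\varphi_i.
\]
We define six \emph{model functions} $e,e_0,e_1,e_*,b_0,b_1$ on $Q\times\R$. At $(x,z)$ each of them equals $t(z)$ if $x\in Z_0$, and $0$ if $x\notin Z_1$. For $x\in E$ their values are
\[
e=t(z),\qquad e_j=t_j(z)\quad(j=0,1,*),\qquad b_i=t\big((\varphi_i^x)^{-1}(z)\big)\quad(i=0,1).
\]
Thus $e$ attaches a handle to every sheet of the stack $Z_0\times\{t\neq0\}$, and $e_j$ only to the sheets in $I_j$. The model $b_i$ is a ramp which joins the whole stack, over the left stub, to its copy in $I_i$, over the right stub.

\begin{definition}
Let $S$ be a ribbon and let $a$ be a formal sum of model functions, with repetitions allowed. Choose disjoint boundary charts, one for each term of $a$. Define $\tau:M\to\R$ to be the corresponding model function over each chart, to be $\one_S(x)t(z)$ on the rest of $\hS\times\R$, and to be $0$ elsewhere. We call $\tau$ a layered function of type $(S;a)$.
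\end{definition}

We shall often use the following remark.
\begin{itemize}
\item[$(*)$] Let $\Omega\times I'$ be embedded as an open subset of $M$, with $I'$ an interval, and let $K\subset I'$ be compact. For any compactly supported isotopy of $\Omega$ there is an isotopy of $M$ which is supported in $\Omega\times I'$, preserves the levels $\Omega\times\{z\}$, and is the given one on each level with $z\in K$.
\end{itemize}
To see this, multiply the generating vector field by a bump function of $z$.

\begin{lemma}\label{well defined}
The isotopy class $[S;a]$ of a layered function of type $(S;a)$ depends only on $a$ and on the isotopy class of the co-oriented ribbon $S$.
\end{lemma}

\begin{proof}
Recall that $\partial S$ is connected and of dimension at least two. By the disc theorem and the uniqueness of collars, any system of disjoint boundary charts can be carried to any other of the same cardinality by a compactly supported isotopy of $\hS$ preserving $S$, up to composing some charts with $x_m\mapsto-x_m$. This reflection preserves the model functions. By $(*)$ the choice of charts is therefore immaterial. In particular the charts may be taken as close to $S$ as we like, and the lemma follows from the uniqueness of collars and tubular neighborhoods.
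\end{proof}

\begin{lemma}\label{moves}
For every ribbon $S$ and every formal sum $a$,
\begin{enumerate}
\item $[S;a+e]=[S^+;a]$, where $S^+$ is $S$ with a trivial handle;
\item $[S;a+e]=[S;a+e_0+e_1+e_*]$;
\item $[S;a+2b_i]=[S;a+b_i+e]=[S;a+b_i+e_i]$ for $i=0,1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first identity holds by definition. For the others we work in a copy of $\R^m$ in $\hS$ which meets $S$ in $Z_0$ and misses the charts used for $a$.

By \eqref{profile}, the model $e$ equals $\one_{Z_1}(x)t_j(z)$ when $z\in I_j$. Since the three intervals $I_j$ are disjoint, $(*)$ allows us to move the handle independently in each of them, by isotopies preserving $Z_0$. Moving it into three disjoint charts gives (2).

For (3), place the two copies of $b_i$ over $Q$ and over $Q+v$, where $v=(0,\dots,0,5)$, and let $E'=E+v$. Since $m\geq3$, this translation does not affect $x_1$, $x_2$ or $\varphi_i^x$. Let
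\[
\Omega=\big\{x\in\R^m:\tfrac14<x_1^2+x_2^2<\tfrac94,\ x_1>-\tfrac14\big\}.
\]
Then $\Omega\cap Z_0$ consists of a left block, on which $\varphi_i^x=\id$, and a right block, on which $\varphi_i^x=\varphi_i$. Embed $\Omega\times I$ by $(x,z)\mapsto(x,\varphi_i^x(z))$. By \eqref{holonomy}, in these coordinates our function is the product $\one_Z(x)t(z)$, where
\[
Z=(\Omega\cap Z_0)\cup E\cup E'.
\]
So $Z$ consists of the two blocks joined by two handles, whose cores are the opposite edges of the strip $c+[0,1]v\subset\Omega$.

Slide the right foot of $E'$ along the edge of this strip, first across the boundary of the right block and then along $E$, until it reaches the left block. The strip shrinks to a half-disc spanning the core of the new handle. Thus a compactly supported isotopy of $\Omega$ turns $Z$ into $Z\setminus E'$ with a trivial handle on the left block. We may take this handle small, away from $Q$, and in the region where $\varphi_i^x=\id$. Applying $(*)$ we obtain a function of type $(S;a+b_i+e)$.

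Sliding the left foot of $E'$ instead gives a trivial handle on the right block. Over that handle the function is $t\circ\varphi_i^{-1}=t_i$ in the original coordinates, so the type is $(S;a+b_i+e_i)$.
\end{proof}

\begin{proposition}\label{self-similar}
Let $S$ be a filling ribbon of genus $p\geq1$, and let $\tau$ be a layered function of type $(S;a)$, where
\[
a=b_0+b_1+p\,e+(2p+1)\,e_*.
\]
Then $\tau\circ g$ is isotopic to $\tau$.
\end{proposition}

\begin{proof}
Let $S'=g^{-1}(S)$. The tubular neighborhood lifts, and each boundary chart has $d$ disjoint lifts. So $\tau\circ g$ is a layered function of type $(S';da)$.

By Lemma \ref{ribbons} and Lemma \ref{moves}(1), $[S';a'+pe]=[S;a'+p'e]$ for every $a'$. Using \eqref{genus} we get
\[
[S';da]=[S;da+(d-1)(p-1)e].
\]
By Lemma \ref{moves}(3), the $2(d-1)$ surplus copies of $b_0$ and $b_1$ can be exchanged for as many copies of $e$. The coefficient of $e$ becomes
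\[
dp+(d-1)(p-1)+2(d-1)=p+(d-1)(2p+1).
\]
Hence
\begin{equation}\label{surplus}
[S';da]=\big[S;a+(d-1)(2p+1)(e+e_*)\big].
\end{equation}
Finally, parts (2) and (3) of Lemma \ref{moves} give, for every $a'$,
\begin{align*}
[S;a'+b_0+b_1+e]&=[S;a'+b_0+b_1+e_0+e_1+e_*]\\
&=[S;a'+b_0+b_1+e+(e+e_*)].
\end{align*}
Since $a$ contains $b_0+b_1+e$, the right hand side of \eqref{surplus} equals $[S;a]$.
\end{proof}

\section{Correcting the volume}

In this section $\tau$ is a layered function of type $(S;a)$, where $a$ contains both $b_0$ and $b_1$. Our aim is the following relative form of Moser's theorem.

\begin{proposition}\label{moser}
Let $\omega$ be a smooth positive density on $M$ with $\tau_*\omega=\tau_*\lambda$. Then there is a $C^\infty$ diffeomorphism $\xi$, isotopic to the identity, such that $\xi^*\omega=\lambda$ and $\tau\circ\xi=\tau$.
\end{proposition}

Write $W=\{\tau\neq0\}$ and $\Lambda=\overline W$. By a \emph{box} we mean an open subset of $M$ with product coordinates $\Omega\times I'$ in which
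\[
\tau(x,z)=\one_Z(x)\,t_\bullet(z).
\]
Here $Z$ is a connected smooth domain, closed in the $m$-manifold $\Omega$, and $t_\bullet$ is one of $t,t_0,t_1,t_*$, with support in the open interval $I'$. In a box, $\Lambda=Z\times\supp t_\bullet$.

The set $\Lambda$ is covered by boxes of two kinds.
\begin{itemize}
\item Let $\Omega_S$ be $\hS$ with the sets $\kappa(E\cap\{x_1\geq1/2\})$ removed, for all the charts $\kappa$ used to define $\tau$. For $j=0,1,*$, the set $\Omega_S\times I_j$ is a \emph{main box}. Its domain $Z$ is $S$ together with some stubs. The left stub of a term $b_i$ belongs to $Z$ for all three values of $j$, and the right stub belongs to $Z$ for $j=i$.
\item Each term of $a$, with chart $\kappa$, has a \emph{handle box}. Here $\Omega=\inter Q\cap\{x_1>1/4\}$, $Z=E\cap\Omega$ and $I'=I$. The embedding is $(x,z)\mapsto(\kappa(x),\varphi_i^x(z))$ for a term $b_i$, and $(x,z)\mapsto(\kappa(x),z)$ for the other terms.
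\end{itemize}
The boxes show that $W$ is a non-compact $n$-dimensional submanifold with boundary, and that $\tau|_W$ is a smooth submersion onto $J$.

\begin{lemma}\label{connected}
The set $M\setminus\Lambda$ is connected.
\end{lemma}

\begin{proof}
Let $S^+$ be $S$ together with all the handles $\kappa(E)$. Then $\Lambda\subset S^+\times[0,1]$. The latter set is a thickened graph, so its complement is connected. It remains to join each $(x,z)\in(S^+\times[0,1])\setminus\Lambda$ to this complement.

If $x\in S$, then $z\notin\supp t$. Keep $z$ fixed, move $x$ inside $S$ to a point of $\partial S$ outside the charts, and leave $S^+$ there. Otherwise $x$ lies in a handle. The formula defining the handle box also gives coordinates on $(Q\cap\{x_1>0\})\times\R$, in which $\Lambda=E\times\supp t_\bullet$. Keep the last of these coordinates fixed and leave $E$ through its side.
\end{proof}

We call a smooth vector field $X$ on $M$ \emph{admissible} if it is tangent to $\partial W$ and $X\cdot\tau=0$ on $W$. Admissible fields form a module over $C^\infty(M)$. By continuity, in any box an admissible field is tangent to $Z\times\{z\}$ and to $\partial Z\times\{z\}$ for every $z\in\supp t_\bullet$. Consequently the flow of a time-dependent admissible field preserves $\Lambda$ and $\tau$.

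Let $\cN$ be the vector space of smooth signed densities of the form $L_X\lambda+\eta$, where $X$ is admissible and $\supp\eta\cap\Lambda=\emptyset$. We write $\equiv$ for congruence modulo $\cN$. Because of the module structure, the space $\cN$ does not depend on $\lambda$. So divergences may be computed in any convenient coordinates.

\begin{lemma}\label{box}
Let $\rho$ be a smooth density with compact support in a box, and let $r(z)=\int_Z\rho(\cdot,z)$. Then $\rho\equiv\beta\otimes r$ for every smooth density $\beta$ of integral one with compact support in $\inter Z$.
\end{lemma}

Here $\beta\otimes r$ stands for $\beta(x)r(z)\,|dz|$.

\begin{proof}
Subtracting $\beta\otimes r$, we may assume that $r=0$. Let $y$ be the normal coordinate in a two-sided collar of $\partial Z$, and let $\zeta$ be a cut-off function equal to $1$ near $0$. The field
\[
Y=\zeta(y)\Big(\int_0^y\rho\,dy\Big)\partial_y
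\]
is tangent to the levels and vanishes on $\partial Z\times I'$, so it is admissible. The density $\rho-\dv Y$ vanishes near $\partial Z\times I'$. Its part outside $Z\times I'$ has support disjoint from $\Lambda$. Its part inside has compact support in $\inter Z\times I'$ and integral zero on each level. Since $\inter Z$ is connected, the Poincar\'e lemma with compact supports and a parameter shows that this part is the divergence of a field tangent to the levels, with compact support in $\inter Z\times I'$. Such a field is admissible.
\end{proof}

Fix a smooth density $\beta$ of integral one with compact support in $\inter S$. For $r\in C^\infty_c(\R)$ let $[r]=\beta\otimes r$, a density on $\hS\times\R\subset M$. Note that $[r]\equiv0$ if $r$ vanishes near $\supp t$. The next lemma is where the ramps are used.

\begin{lemma}\label{drain}
Every smooth density on $M$ is congruent to $[r_*]$ for some $r_*\in C^\infty_c(I_*)$.
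\end{lemma}

\begin{proof}
By Lemma \ref{box}, a density supported in a handle box is congruent to one supported over the left stub, and hence in $\Omega_S\times\R$. A partition of unity and Lemma \ref{box} in the three main boxes now show that every density is congruent to $[r]$ for some $r\in C^\infty_c(\R)$.

We claim that
\begin{equation}\label{transport}
[u]\equiv[3\,u\circ\varphi_i^{-1}]\qquad\text{for }u\in C^\infty_c(I)\text{ and }i=0,1.
\end{equation}
Take densities $\beta_L$ and $\beta_R$ of integral one, supported in the interiors of the left and right stubs of a term $b_i$, in the region $x_1>1/4$. The three main boxes give $[u]\equiv\beta_L\otimes u$. In the coordinates of the handle box we have $\beta_L\otimes u\equiv\beta_R\otimes u$. In the coordinates of $\hS\times\R$ the latter density is $\beta_R\otimes(3u\circ\varphi_i^{-1})$. It is supported in the main box $\Omega_S\times I_i$, and one more application of Lemma \ref{box} proves \eqref{transport}.

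Consider the operator
\[
Pv=\tfrac13\,(v\circ\varphi_0+v\circ\varphi_1)
\]
on functions on $\R$. For every $k\geq0$ it satisfies $\|(Pv)^{(k)}\|_\infty\leq\frac23\|v^{(k)}\|_\infty$. Therefore $v=\sum_{l\geq0}P^lr$ is a $C^\infty$ function, and $r=v-Pv$. Choose $\chi\in C^\infty_c(I)$ equal to $1$ near $[0,1]$. Applying \eqref{transport} to $u=\frac13\chi\cdot(v\circ\varphi_i)$ for $i=0,1$, we obtain
\[
[r]\equiv[\chi r]=[\chi v]-[\chi\,Pv]\equiv\big[(\chi-\chi\circ\varphi_0^{-1}-\chi\circ\varphi_1^{-1})\,v\big].
\]
The last function vanishes near $[0,\frac13]\cup[\frac23,1]$, so its support meets $\supp t$ only in $\overline J$. Multiplying it by a cut-off function supported in $I_*$ and equal to $1$ near $\overline J$, we obtain $r_*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{moser}]
Let $\rho=\lambda-\omega$, and write $\rho\equiv[r_*]$ as in Lemma \ref{drain}. Let $J'\subset J$ be an interval. The flow of an admissible field preserves $\tau^{-1}(J')\subset\Lambda$, so every element of $\cN$ has integral zero over this set. So does $\rho$, by hypothesis. The integral of $[r_*]$ over $\tau^{-1}(J')$ is $\int_{J'}r_*$. Hence $r_*=0$ on $J$.

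Take $\zeta\in C_c^\infty(I_*)$ equal to $1$ near $\overline J$. The field
\[
Y=\beta(x)\,\zeta(z)\Big(\int_{1/2}^zr_*\Big)\partial_z
\]
vanishes on $\Lambda$, so it is admissible, and $\dv Y=[r_*]$ near $\Lambda$. Thus $\rho\in\cN$. That is, $\rho=L_X\lambda+\eta$ with $X$ admissible and $\eta$ compactly supported in $M\setminus\Lambda$. Since $\rho$ has total integral zero, so does $\eta$. By Lemma \ref{connected}, $\eta$ is the divergence of a field with compact support in $M\setminus\Lambda$. Adding this field to $X$, we may assume that $L_X\lambda=\lambda-\omega$.

Now let $\omega_s=(1-s)\lambda+s\omega$ for $s\in[0,1]$, and let $\xi_s$ be the flow of the admissible fields $X_s=(\lambda/\omega_s)X$. Then $L_{X_s}\omega_s=L_X\lambda$, so
\begin{equation}\label{path}
\frac{d}{ds}\,\xi_s^*\omega_s=\xi_s^*\big(L_X\lambda+\omega-\lambda\big)=0.
\end{equation}
The diffeomorphism $\xi=\xi_1$ has the required properties.
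\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof main}

Let $\tau$ be as in Proposition \ref{self-similar}, and let $V$ be the interior of $\{\tau\neq0\}$. By the disc theorem, a small ball in $V$ can be carried by an isotopy onto a ball of volume larger than $1-\epsilon$. Replacing $\tau$ by an isotopic layered function, we may therefore assume that $\lambda(V)>1-\epsilon$.

By Proposition \ref{self-similar} there is a diffeomorphism $h_0$, isotopic to the identity, such that $f_0=g\circ h_0$ satisfies $\tau\circ f_0=\tau$. Let $\omega=\frac1d f_0^*\lambda$. Since $f_0$ has $d$ sheets, $(f_0)_*\omega=\lambda$, and so
\[
\tau_*\omega=(\tau\circ f_0)_*\omega=\tau_*\lambda.
\]
Let $\xi$ be given by Proposition \ref{moser}, and put $h=h_0\circ\xi$ and $f=g\circ h=f_0\circ\xi$. Then
\[
f^*\lambda=d\cdot\xi^*\omega=d\cdot\lambda\qquad\text{and}\qquad\tau\circ f=\tau\circ\xi=\tau.
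\]
In particular $\{\tau\neq0\}$ is strictly invariant. Since $f$ is a local homeomorphism, so is its interior $V$. We have already seen that $\tau$ is a smooth submersion on $V$. \qed

\section{Proof of Theorem \ref{three}}

Lemma \ref{ribbons} is not available in dimension three. We use solid handlebodies instead, and let the surplus handles shrink to a Cantor set. This is what costs us differentiability.

A \emph{Heegaard handlebody} is a smooth handlebody $H\subset\T^3$ such that the closure of its complement is also a handlebody. Trivial handles and boundary charts are defined as in Section \ref{layered}, with $H\subset\T^3$ in place of $S\subset\hS$. The Reidemeister--Singer theorem (see \cite{Lau}) says that any two Heegaard handlebodies become isotopic after adding suitable numbers of trivial handles.

Let $A$ have degree $d\geq2$. Both sides of a Heegaard splitting carry the fundamental group, so the pre-image of a Heegaard handlebody under $A$ is again one. Adding $k$ trivial handles to $H$ adds $dk$ to $A^{-1}(H)$. Starting with any $H$ and taking $k$ large, we obtain a Heegaard handlebody, still called $H$, such that $A^{-1}(H)$ is isotopic to $H$ with $q$ trivial handles, for some $q\geq1$.

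Let $B\subset\R^3$ be the closed unit ball and $Z_0=\{x_1\leq0\}$. Choose $d+q$ disjoint closed balls in $\inter B$, of the same radius $\theta$ and centered on the $x_2$-axis. Write the first $d$ of them as $\Phi_i(B)$, where $\Phi_i(x)=\theta x+c_i$. Inside each of the other $q$ balls attach to $Z_0$ a trivial handle, symmetric under $x_3\mapsto-x_3$, and let $E$ be the union of these handles. Put
\[
Z=Z_0\cup\bigcup_w\Phi_w(E),
\]
where $\Phi_w=\Phi_{w_1}\circ\dots\circ\Phi_{w_k}$ runs over all finite words. The set $Z$ is closed, and is a smooth domain away from the Cantor set $C=\bigcap_k\bigcup_{|w|=k}\Phi_w(B)$. It consists of $Z_0$ with $q$ trivial handles and with $d$ copies of $Z\cap B$ inserted.

Let $D\subset\T^3$ be obtained by inserting $Z\cap B$ into $H$ by means of a boundary chart, which we use to identify $B$ with a subset of $\T^3$. Then $A^{-1}(D)$ is $A^{-1}(H)$ with $d$ copies of $Z\cap B$ inserted. As in Lemma \ref{well defined}, the positions of the charts do not matter. So $A^{-1}(D)$ is isotopic to $H$ with $q$ trivial handles and $d$ copies of $Z\cap B$, that is, to $D$.

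We obtain a smooth endomorphism $f_0$, homotopic to $A$, for which the open sets $V^+=\inter D$ and $V^-=\T^3\setminus D$ are strictly invariant. Both are connected, and their union has full measure. Let $\omega=\frac1df_0^*\lambda$ and $\rho=\lambda-\omega$. Then $\rho$ has integral zero over $V^+$ and over $V^-$. We call a density with this property \emph{balanced}.

\begin{lemma}\label{lipschitz}
There is a Lipschitz vector field $X$ which vanishes on $C$ and which, outside $C$, is smooth, is tangent to $\partial D$ and satisfies $L_X\lambda=\rho$.
\end{lemma}

\begin{proof}
Let $O$ be either $\inter B\setminus C$ or $\T^3\setminus C$. In both cases $O\cap V^+$ and $O\cap V^-$ are connected. The argument of Lemma \ref{box}, applied to both sides of $\partial D$, gives the following. For each compact $K\subset O$ there are a compact $K'\subset O$ and a linear operator, continuous in the $C^\infty$ topology, which writes every balanced density supported in $K$ as the divergence of a field supported in $K'$ and tangent to $\partial D$.

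In $B$ we use Euclidean divergence and identify densities with functions. The resulting fields are converted to solutions for $\lambda$ by multiplication with a fixed positive smooth function. Choose $\chi\in C^\infty_c(\inter B)$ equal to $1$ near $\bigcup_i\Phi_i(B)$, and let $\chi_w=\chi\circ\Phi_w^{-1}$. Choose smooth densities $\beta^\pm$ of integral one with compact support in $V^\pm\cap\inter B$, and let $\beta_w^\pm=(\Phi_w)_*\beta^\pm$. Define
\[
\eta_w=\chi_w\rho-\sum_\pm\Big(\int_{V^\pm}\chi_w\rho\Big)\beta^\pm_w,\qquad\rho_w=\eta_w-\sum_{i=1}^d\eta_{wi}.
\]
These densities are balanced. Since $\chi-\sum_i\chi_i$ vanishes near $C$, the functions $\rho_w\circ\Phi_w$ are supported in a fixed compact set $K\subset\inter B\setminus C$. They form a bounded family in $C^\infty$, because the integrals above are $O(\theta^{3|w|})$. They are balanced too, since $\Phi_w$ preserves the two sides of $\partial D$ in $B$.

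Solving the divergence equation for these functions and rescaling, we obtain smooth fields $X_w$, tangent to $\partial D$ and supported in $\Phi_w(K')$, with
\[
\dv X_w=\rho_w,\qquad|X_w|\leq c_0\theta^{|w|},\qquad|DX_w|\leq c_0,
\]
where $c_0$ does not depend on $w$. There is $k$ such that $K'$ misses every $\Phi_u(B)$ with $|u|\geq k$. Hence each point lies in at most $k$ of the sets $\Phi_w(K')$. The sum $\sum_wX_w$ is therefore Lipschitz, vanishes on $C$, and is locally finite outside $C$. Its divergence outside $C$ telescopes to $\eta_\emptyset$. The remainder $\rho-\eta_\emptyset$ is balanced and vanishes near $C$, so it is dealt with by the case $O=\T^3\setminus C$.
\end{proof}

Let $\xi$ be the time one map of $X_s=(\lambda/\omega_s)X$, with $\omega_s=(1-s)\lambda+s\omega$. It is a bi-Lipschitz homeomorphism isotopic to the identity. It fixes $C$, is a smooth diffeomorphism of $\T^3\setminus C$, and preserves $V^+$ and $V^-$. By \eqref{path}, $\xi^*\omega=\lambda$ outside the null set $C$. Hence $f=f_0\circ\xi$ is conservative, and $V^+$ and $V^-$ are strictly invariant under $f$. \qed

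\section{Proofs of Theorem \ref{tame} and Corollary \ref{classification}}

The main step is the following proposition.

\begin{proposition}\label{nested}
Suppose that $A$ satisfies condition (1) of Theorem \ref{tame}, and let $f$ be an endomorphism homotopic to $A$. Let $X_0\subset\dots\subset X_n$ be non-empty strictly invariant sets such that each inclusion $X_i\to X_{i+1}$ factors, up to homotopy, through a finite CW complex. Then $X_n=\T^n$.
\end{proposition}

\begin{proof}
Let $\tX_i$ be the pre-image of $X_i$ in $\R^n$. Homology is taken with coefficients in $\F_2$. Let $\cH_i$ be the image of the map on reduced homology
\[
\tilde H_i(\tX_i)\to\tilde H_i(\tX_{i+1}).
\]
We first show that $\cH_i$ is finite.

This map factors through the homology of a $\Z^n$-cover of a finite complex. The ring $R=\F_2[\Z^n]$ is Noetherian, so $\cH_i$ is a finitely generated $R$-module. But a larger group acts on it. Let $\tf$ be a lift of $f$ and let $T_v$ be translation by $v\in\Z^n$. Since $\tf T_v=T_{Av}\tf$, the homeomorphisms $\tf^{-k}T_v\tf^k$, with $k\geq0$, form an abelian group
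\[
\Gamma\cong\bigcup_{k\geq0}A^{-k}\Z^n.
\]
This group contains $\Z^n$ and preserves every $\tX_i$.

There is no non-zero homomorphism $\Gamma\to\Z$. Indeed, such homomorphisms form the lattice $\bigcap_k(A^T)^k\Z^n$, on which $A^T$ acts as an automorphism. If this lattice were non-zero, the characteristic polynomial of the automorphism would violate (1).

Let $\cB$ be the image of $\F_2[\Gamma]$ in $\operatorname{End}_R(\cH_i)$. It is commutative and finitely generated as an $R$-module, and hence finitely generated as a ring. Let $\mathfrak p$ be a prime ideal of $\cB$. We use Roquette's unit theorem: the group of units of an integral domain which is finitely generated as a ring is finitely generated \cite[Chapter 2, \S7]{La}. So the image of $\Gamma$ in $\cB/\mathfrak p$ is a finitely generated abelian group. It has no quotient isomorphic to $\Z$, so it is finite. As it spans $\cB/\mathfrak p$ over $\F_2$, the ring $\cB/\mathfrak p$ is finite. The finitely generated $\cB$-module $\cH_i$ has a finite filtration with quotients of the form $\cB/\mathfrak p$. It is therefore finite.

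Let $K_N$ be the decomposition of $\R^n$ into cubes with vertices in $N\Z^n$. We claim that for each $i\leq n$ there are $N\geq1$ and an $N\Z^n$-equivariant, augmentation preserving chain map $c$ from the cellular chains of the $i$-skeleton of $K_N$ to the singular chains of $\tX_i$. For $i=0$ this holds because $X_0\neq\emptyset$.

Suppose that $c$ is given for some $i<n$. Choose $L\geq1$ such that $LN\Z^n$ acts trivially on the finite set $\cH_i$. For each $(i+1)$-cube $q$ of $K_N$, the cycle $c(\partial q)$ defines an element of $\cH_i$. An $(i+1)$-cube $q'$ of $K_{2LN}$ is the union of $(2L)^{i+1}$ translates of a cube $q$ of $K_N$. Each class modulo $LN\Z^n$ that occurs among the translation vectors occurs exactly $2^{i+1}$ times. Hence $c(\partial q')$ is a boundary in $\tX_{i+1}$. Choosing a filling for one cube in each orbit of $2LN\Z^n$, we extend $c$ equivariantly to the $(i+1)$-skeleton of $K_{2LN}$. This proves the claim.

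For $i=n$, the map $c$ followed by the inclusion $\tX_n\subset\R^n$ is an augmentation preserving chain map between two free resolutions of $\F_2$ over $\F_2[N\Z^n]$. It is therefore an equivariant chain homotopy equivalence. Passing to quotients, we see that
\[
H_n(\tX_n/N\Z^n)\to H_n(\R^n/N\Z^n)=\F_2
\]
is onto. This is impossible if $X_n$ misses a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}]
Assume (1). If $u$ is continuous, invariant and non-constant, choose $\min u<a_0<\dots<a_n<\max u$ and let $X_i=\{u\leq a_i\}$. Between $X_i$ and $X_{i+1}$ there is a subcomplex of a sufficiently fine triangulation of $\T^n$. Since $X_n\neq\T^n$, this contradicts Proposition \ref{nested}, and (2) follows. To obtain (3), apply the proposition with all the $X_i$ equal to the open set in question.

Now suppose that the characteristic polynomial has a non-constant monic integer factor $q$ with $q(0)=\pm1$. Then $\Z^n\cap\ker q(A^T)$ is a direct summand of $\Z^n$, of rank $r\geq1$, on which $A^T$ is invertible. In suitable integer coordinates we therefore have
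\[
A(x,y)=(A_1x,\,A_2x+A_3y)\quad\text{on }\T^r\times\T^{n-r},
\]
with $A_1\in\operatorname{GL}_r(\Z)$. Choose an orthogonal matrix $O$ with $\det O=\det A_1$. There is a volume preserving diffeomorphism $k$ of $\T^r$, isotopic to the identity, which equals $OA_1^{-1}$ near $0$. For $r=1$ it is the identity. For $r\geq2$, join $OA_1^{-1}$ to the identity in $\operatorname{SL}_r(\R)$ and cut off the corresponding linear vector fields among divergence free ones.

The map $f=(k\times\id)\circ A$ is smooth, conservative and homotopic to $A$. It covers the diffeomorphism $kA_1$ of $\T^r$, which is orthogonal near $0$. For small $\delta$, the set $\{|x|<\delta\}\times\T^{n-r}$ is thus strictly invariant, and any bump function of $|x|$ supported in it is a first integral. The complement of its closure is strictly invariant too, so $f$ is not transitive.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classification}]
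Suppose that $|\det A|\geq2$ and that $\pm1$ is not an eigenvalue. For $n=2$, every conservative endomorphism homotopic to $A$ is transitive by the main theorem of \cite{An16}. For $n=1$, apply that theorem to $f\times f$.

If $n\leq2$ and these conditions fail, or if $n=3$ and $|\det A|=1$, then condition (1) of Theorem \ref{tame} fails, and that theorem provides a smooth non-transitive example. The remaining classes are covered by Theorem \ref{three} for $n=3$ and by Theorem \ref{main} for $n\geq4$.
\end{proof}

\end{document}
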